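\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\title{Free and Nonfree Line Arrangements\\ Which Agree to Any Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terao's conjecture predicts that freeness of an arrangement can be read from its matroid. We prove that, in every positive characteristic and already in rank three, it cannot be read from submatroids of bounded size. For every $s$ there are a free and a nonfree line arrangement over the same finite field in which each matroid on at most $s$ elements occurs equally often. We also construct, in every positive characteristic, infinitely many free line arrangements from which no other free arrangement can be reached without changing a fixed positive proportion of the lines. They cannot be built by modular joins, division, or addition and deletion. Both results come from one family, whose freeness is decided by a $3\times3$ determinant.
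\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $\ell$ over a field $\K$ and $S$ its ring of polynomials. An \textit{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ of $V$. It is \textit{free} with \textit{exponents} $(e_1,\dots,e_\ell)$ if the $S$-module
\[
D(\A)\coloneqq\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_HS \text{ for every } H\in\A\}
\]
has a homogeneous basis whose coefficients have these degrees. When $\ell=3$ we speak of a \textit{line arrangement} and use the language of the projective plane. We refer to \cite{OT} for general background.

Terao's conjecture \cite[Conjecture~4.138]{OT} states that, over a fixed field, freeness depends only on the matroid of the forms $\alpha_H$. It holds for at most $14$ lines in any characteristic \cite{BK} and for at most $18$ complex lines \cite{AS}. Ziegler \cite{Z90} showed that the field has to be fixed. Very recently Tsujie \cite{T26} found a counterexample with $27$ lines over $\F_{121}$, verified by computer. As far as we know, the conjecture is open in every characteristic other than $11$.

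It is natural to ask how much of the matroid is needed to decide freeness. Marchesi and Vall\`es \cite[Theorem~6.2]{MV} showed that the numbers of points of each multiplicity are not enough. These numbers amount to counting subarrangements of rank two. We allow all subarrangements up to a given size.

\begin{Definition}
Two arrangements are \textit{$s$-equivalent} if, for every matroid $M$ on at most $s$ elements, they have the same number of subarrangements whose matroid is isomorphic to $M$.
\end{Definition}

For instance, $10$-equivalent arrangements contain equally many Fano, Pappus and Desargues matroids. Our first main theorem says that no value of $s$ is large enough.

\begin{Theorem}\label{main equivalent}
Let $p$ be a prime and $s$ a positive integer. There exist line arrangements $\A$ and $\B$ over the same finite field of characteristic $p$ with the following properties.
\begin{enumerate}[$(i)$]\itemsep=0pt
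\item $\A$ is free and $\B$ is not free.
\item $\A$ and $\B$ are $s$-equivalent.
\item There is a bijection $\A\to\B$ under which corresponding lines carry the same number of points of each multiplicity.
\end{enumerate}
\end{Theorem}

\begin{Remark}
This falls short of a counterexample to Terao's conjecture, since the arrangements have more than $s$ lines. For $p=11$ it follows from \cite{T26}. For every other $p$ it shows that a proof of the conjecture cannot come from a criterion which counts configurations of bounded size.
\end{Remark}

A second approach to the conjecture is to construct free arrangements step by step. The model is Dirac's construction of chordal graphs, which Tsujie \cite{T20} extended to matroids by means of modular joins. His modularly extended arrangements are divisionally free in the sense of Abe \cite{A16}. Adding and deleting hyperplanes one at a time gives the recursively free arrangements \cite[Section~4.3]{OT}. Free line arrangements which are not recursively free were found by Cuntz and Hoge \cite{CH}, with $27$ lines, and by Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN}, with $13$ and $15$ lines. One could still hope to reach every free arrangement by allowing several lines in each step. Our second main theorem rules this out in positive characteristic.

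\begin{Theorem}\label{main isolated}
Let $q\geq7$ be a prime power and $\K$ a field containing an algebraic closure of $\F_q$. There exist arbitrarily large free arrangements $\A$ in $\K^3$ such that every free arrangement $\B\neq\A$ in $\K^3$ satisfies
\[
|\A\setminus\B|+|\B\setminus\A|\geq\frac{|\A|}{2q^3}.
\]
\end{Theorem}

The arrangements are easy to describe. Let $\K\supseteq\F_q$, let $o=(o_1,o_2,o_3)\in\K^3$ have entries which are linearly independent over $\F_q$, and let $G\subseteq\K$ be a finite $\F_q$-subspace. Put $\Pi\coloneqq\{x\in\K^3\mid o\cdot x=0\}$. In the three-dimensional space $\Pi\times\K$, with last coordinate $z$, define
\[
\A(o,G)\coloneqq\{\{z=0\}\}\cup\big\{\{c\cdot x=gz\}\ \big|\ c\in\F_q^3\setminus\{0\},\ g\in G\big\}.
\]
For $o\in\F_{q^m}^3$ we write $\A_m(o)$ for the arrangement obtained from
\begin{equation}\label{trace G}
G=\{g\in\F_{q^m}\mid \Tr(o_1g)=\Tr(o_2g)=\Tr(o_3g)=0\},
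\end{equation}
where $\Tr$ is the trace from $\F_{q^m}$ to $\F_q$. We call $o$ \textit{$s$-generic} if no nonzero homogeneous polynomial of degree at most $s$ over $\F_q$ vanishes at $o$. The entrywise $r$-th power of a vector $v$ is denoted by $v^{(r)}$.

\begin{Theorem}\label{main criterion}
Let $o\in\F_{q^m}^3$ be $2$-generic and put $N=q^{m-3}$. Then
\[
\chi(\A_m(o),t)=(t-1)(t-(q+1)N)\big(t-q^2N\big),
\]
and $\A_m(o)$ is free if and only if $\det\big(o,o^{(q^2)},o^{(q^3)}\big)\neq0$.
\end{Theorem}

Small subarrangements detect only equations of small degree satisfied by $o$, whereas the determinant has an irreducible factor of large degree. This is the reason behind Theorem~\ref{main equivalent}.

\begin{Example}
Take $q=2$ and $m=7$. The roots of $u^8+u^2+u$ and of $u^8+u^4+u$ form two three-dimensional subspaces of $\F_{128}$. Let $o$ and $o'$ be bases of the first and the second. In each case the seven conjugates of the vector form a Fano plane, which lies on no conic, so both vectors are $2$-generic. We have $o^{(8)}=o^{(2)}+o$ and $o'^{(8)}=o'^{(4)}+o'$. Thus $\A_7(o)$ is free and $\A_7(o')$ is not. Both have $113$ lines and characteristic polynomial $(t-1)(t-48)(t-64)$.
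\end{Example}

Several ingredients come from earlier work. Derivations given by Frobenius powers appear in \cite{Z90,T26}. Testing freeness on the line at infinity goes back to Ziegler \cite{Z89} and Yoshinaga \cite{Y}. The point set dual to $\A(o,G)$ is a linear set in the sense of finite geometry \cite{LV}, and trace duality is a standard tool for products of subspaces \cite{BSZ}. For a related result over $\mathbb{C}$, in which both arrangements are nonfree, see \cite{AAS}.

Section~\ref{sec:prelim} collects facts on free line arrangements and on generic vectors. The three theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:app} contains some consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free line arrangements}

Let $\A$ be a nonempty line arrangement, $Q=\prod_{H\in\A}\alpha_H$, and $\theta_E$ the Euler derivation. Freeness is not affected by extending the field. For each $H\in\A$ we have
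\[
D(\A)=S\theta_E\oplus\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
\]
Hence a free arrangement has a basis $\theta_E,\theta_1,\theta_2$ with $\theta_1(\alpha_H)=\theta_2(\alpha_H)=0$. We always list the exponents as $(1,d_1,d_2)$ with $d_1\leq d_2$. The next two theorems hold over any field.

\begin{Theorem}[{Saito, see \cite[Theorems~4.19 and~4.23]{OT}}]\label{Saito}
Three elements of $D(\A)$ form a basis if and only if their determinant is a nonzero constant multiple of $Q$. This is the case if they are homogeneous, independent over $S$, and their degrees add up to $|\A|$.
\end{Theorem}

\begin{Theorem}[{Terao, see \cite[Theorem~4.137]{OT}}]\label{Terao}
If $\A$ is free with exponents $(1,d_1,d_2)$, then $\chi(\A,t)=(t-1)(t-d_1)(t-d_2)$.
\end{Theorem}

The \textit{multiplicity} $m_x$ of a point $x$ is the number of lines of $\A$ through it. For $H\in\A$,
\begin{equation}\label{chi}
\chi(\A,t)=(t-1)\Big(t^2-(|\A|-1)t+\sum_{x\notin H,\ m_x\geq2}(m_x-1)\Big).
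\end{equation}
For any line $H$, whether in $\A$ or not, put $n_H(\A)\coloneqq|\{H\cap H'\mid H'\in\A\setminus\{H\}\}|$. We need a weak form of a theorem of Abe \cite{A14}, and we include its proof.

\begin{Lemma}\label{points}
Let $\A$ be free with exponents $(1,d_1,d_2)$. Then $n_H(\A)\leq d_2+1$ for $H\in\A$, and $n_H(\A)\geq d_1+1$ for $H\notin\A$.
\end{Lemma}
\begin{proof}
Let $\theta_E,\theta_1,\theta_2$ be a basis. Suppose that $H\in\A$ and let $u,v$ be coordinates on $H$. The form $u\theta_i(v)-v\theta_i(u)$ on $H$ has degree $d_i+1$ and vanishes at $n_H(\A)$ points. If $n_H(\A)>d_2+1$, then it is zero for $i=1,2$. Both $\theta_i$ are then multiples of $\theta_E$ modulo $\alpha_H$, so $\alpha_H^2$ divides $Q$, which is absurd.

Suppose that $H\notin\A$. By \cite[Proposition~4.41]{OT} there is a form $B$ of degree $|\A|-n_H(\A)$ such that $\theta(\alpha_H)\in(\alpha_H,B)$ for all $\theta\in D(\A)$. If $n_H(\A)\leq d_1$, then $\deg B>d_2$ and the whole basis is tangent to $H$. Then $\alpha_H$ divides $Q$, which is again absurd.
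\end{proof}

\subsection{Additive polynomials}

We use two classical facts, for which see \cite[Section~3.4]{LN}. If $G\subseteq\K$ is an $\F_q$-subspace of dimension $k$, then
\begin{equation}\label{additive}
P(u)\coloneqq\prod_{g\in G}(u-g)=\sum_{i=0}^k p_iu^{q^i},\qquad p_k=1,
\end{equation}
so $P$ is $\F_q$-linear. Next, fix a set $\mathcal{P}$ containing one nonzero vector from each one-dimensional subspace of $\F_q^3$. Up to a nonzero constant, Moore's determinant is
\begin{equation}\label{Moore}
\det\big(y,y^{(q)},y^{(q^2)}\big)=\prod_{c\in\mathcal{P}}c\cdot y.
\end{equation}

\subsection{Generic vectors}

In this subsection $F=\F_{q^m}$, the vector $o\in F^3$ is at least $1$-generic, and $O$ is the $\F_q$-span of its entries. Dimensions are over $\F_q$. Orthogonal complements in $F^j$ refer to the nondegenerate pairing $\sum_i\Tr(u_iv_i)$. Thus \eqref{trace G} reads $G=O^\perp$, and $\dim G=m-3$. Evaluation at $o$ identifies the linear forms in $X=(X_1,X_2,X_3)$ over $\F_q$ with the elements of $O$.

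\begin{Lemma}\label{product}
Let $o$ be $2$-generic.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item If $\lambda\in F\setminus\F_q$, then $\dim(O\cap\lambda O)\leq1$.
\item $o_1G+o_2G=o_1G+o_2G+o_3G=\ker\Tr$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Otherwise there are linear forms $l_1,l_2,l_1',l_2'$ over $\F_q$, with $l_1,l_2$ independent, such that $l_i'(o)=\lambda l_i(o)$. The quadratic form $l_1'l_2-l_2'l_1$ vanishes at $o$, so it is zero. Hence $l_1$ divides $l_1'$ and $\lambda\in\F_q$.

(2) The orthogonal complement of $o_1G+o_2G$ is $\{\lambda\mid\lambda o_1,\lambda o_2\in O\}$, which is $\F_q$ by (1). Thus $o_1G+o_2G=\ker\Tr$, and this space contains $o_3G$.
\end{proof}

The next lemma is the key to $s$-equivalence.

\begin{Lemma}\label{count}
Let $L(X)$ be a matrix with $j\leq s$ columns whose entries are linear forms over $\F_q$. The number of solutions $g\in G^j$ of $L(o)g=0$ is the same for all $s$-generic $o\in F^3$.
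\end{Lemma}
\begin{proof}
Let $R_o\subseteq F^j$ be the span over $F$ of the rows of $L(o)$. The set of solutions is $(O^j+R_o)^\perp$, so it suffices to determine $\dim R_o$ and $\dim(O^j\cap R_o)$.

Let $w(X)$ be any row of $j$ linear forms over $\F_q$. Every minor of $L$, or of $L$ with the extra row $w$, is a form of degree at most $s$ over $\F_q$. It vanishes at $o$ only if it is zero. Therefore $\dim R_o=m\rho$, where $\rho$ is the rank of $L$ over $\F_q(X)$. For the same reason, $w(o)\in R_o$ if and only if $w$ lies in the row space of $L$ over $\F_q(X)$. Since $w\mapsto w(o)$ is a bijection onto $O^j$, the dimension of $O^j\cap R_o$ does not depend on $o$ either.
\end{proof}

\subsection{The determinant}

Put $\Phi(X)\coloneqq\det\big(X,X^{(q^2)},X^{(q^3)}\big)$. Curves of this kind were studied by Borges \cite{B}. The little we need has a short proof.

\begin{Lemma}\label{existence}
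Let $s$ be a positive integer.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item For all large $m$ there is an $s$-generic $o\in\F_{q^m}^3$ with $\Phi(o)\neq0$.
\item If $s<q^2$, then there is an $s$-generic $o'$ over a finite extension of $\F_q$ with $\Phi(o')=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We work over an algebraic closure of $\F_q$. Write $\Phi=X\cdot\Gamma(X)^{(q^2)}$, where $\Gamma(X)=X\times X^{(q)}$. The gradient of $\Phi$ is $\Gamma^{(q^2)}$, which vanishes only at the $\F_q$-rational points of the projective plane. Hence $\Phi$ is nonzero and has no repeated factor.

(1) Multiply $\Phi$ by all nonzero forms of degree at most $s$ over $\F_q$. Once $q^m$ exceeds the degree of this product, the product does not vanish on all of $\F_{q^m}^3$.

(2) Suppose that a line $L$ is a component of $\{\Phi=0\}$. At each nonrational $x\in L$ the gradient is an equation of $L$, so $x^{(q^2)}$ and $x^{(q^3)}$ lie on $L$. Thus $L$ is defined over $\F_{q^2}\cap\F_{q^3}=\F_q$. There are $q^2+q+1$ such lines and $\deg\Phi=q^3+q^2+1$, so some irreducible component $C$ is not a line.

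Take a nonrational point $x\in C$ and another point $w$ of the tangent line at $x$. Then
\[
\Phi(x+\varepsilon w)\equiv(x+\varepsilon w)\cdot\Gamma(x)^{(q^2)}=0\pmod{\varepsilon^{q^2}}.
\]
No other component passes through $x$. Hence the tangent line meets $C$ with multiplicity at least $q^2$, and $\deg C\geq q^2>s$. Consequently the finitely many curves of degree at most $s$ over $\F_q$ contain only finitely many points of $C$. Any other point of $C$ serves as $o'$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

We write $H_\infty=\{z=0\}$ and $H_{c,g}=\{c\cdot x=gz\}$, and we identify the affine plane $z=1$ with $\Pi$. For independent $c,c'\in\F_q^3$ we have $\det(o,c,c')\neq0$, so $c\cdot x$ and $c'\cdot x$ are coordinates on $\Pi$. In particular the lines $H_{c,g}$ with $c\in\mathcal{P}$ and $g\in G$ are distinct, and they form $q^2+q+1$ parallel classes of size $N\coloneqq|G|$. A change of basis of $\F_q^3$ replaces $o$ by another basis of the same $\F_q$-space. It preserves genericity and \eqref{trace G}, and it changes the arrangement by a linear isomorphism.

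For $x\in\Pi$ let $W_x\coloneqq\{c\in\F_q^3\mid c\cdot x\in G\}$. This is a subspace, and $m_x$ equals $0$, $1$, $q+1$ or $q^2+q+1$ according as its dimension is $0$, $1$, $2$ or $3$. For each of the $q^2+q+1$ two-dimensional subspaces $W\subset\F_q^3$ put
\[
\Lambda_W\coloneqq\{x\in\Pi\mid W\subseteq W_x\},\qquad\text{and put}\qquad\Lambda\coloneqq\Pi\cap G^3.
\]
Then $|\Lambda_W|=N^2$, and any two of the sets $\Lambda_W$ meet in $\Lambda$.

\subsection{Proof of Theorem \ref{main criterion}}

We prove a more general statement.

\begin{Proposition}\label{general}
Suppose that $\dim G=k$ and $\dim(o_1G+o_2G+o_3G)=k+2$. Then
\[
\chi(\A(o,G),t)=(t-1)(t-(q+1)N)\big(t-q^2N\big),
\]
and $\A(o,G)$ is free if and only if $\det\big(o,o^{(q)},o^{(qN)}\big)\neq0$.
\end{Proposition}
\begin{proof}
The hypothesis gives $k\geq1$ and $|\Lambda|=N^3/(q^2N)=N^2/q^2$. For $H=H_\infty$ the sum in \eqref{chi} is
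\[
q\big(q^2+q+1\big)\big(N^2-|\Lambda|\big)+\big(q^2+q\big)|\Lambda|=q^2(q+1)N^2.
\]
This gives the characteristic polynomial.

We may assume that $\K$ is algebraically closed. On $\Pi$ define
\[
l_i\coloneqq o^{(1/q^i)}\cdot x,\qquad e_i\coloneqq o\cdot x^{(q^i)}=l_i^{q^i}.
\]
Thus $l_i$ is a linear form and $e_0=0$. Taking $(qN)$-th roots, we see that $\det\big(o,o^{(q)},o^{(qN)}\big)\neq0$ if and only if $l_k$ and $l_{k+1}$ are linearly independent on $\Pi$. We regard a polynomial vector field on $\Pi$ as a triple $\theta\in\K[\Pi]^3$ with $o\cdot\theta=0$. It sends the function $c\cdot x$ to $c\cdot\theta$.

\smallskip
\textit{First suppose that $l_k$ and $l_{k+1}$ are independent.} Let $P$ be as in \eqref{additive} and put $y\coloneqq(P(x_1),P(x_2),P(x_3))$. For $c\in\F_q^3$ and $j\geq0$ we have
\begin{equation}\label{tangent}
c\cdot y^{(q^j)}=P(c\cdot x)^{q^j}.
\end{equation}
Consider the additive polynomials
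\[
f_j\coloneqq o\cdot y^{(q^j)}=\sum_{i=0}^kp_i^{q^j}e_{i+j}\in\K[\Pi],\qquad j=0,1,2.
\]
The top degree parts of $f_0$ and $f_1$ are $l_k^N$ and $l_{k+1}^{qN}$. Being coprime, they generate the ideal of top degree parts of $(f_0,f_1)$. Hence $(f_0,f_1)$ has colength $qN^2$, and each of its elements $f$ can be written as $af_0+bf_1$ with both summands of degree at most $\deg f$.

We claim that $f_2\in(f_0,f_1)$. Choose linear coordinates $u,v$ on $\Pi$ with $l_1\in\K u$. Then $e_1\in(u^q)$, and $e_i\in\big(u^{q^2},v^{q^2}\big)$ for $i\geq2$. Therefore
\[
(f_0,f_1,f_2)\subseteq\big(u^q,v^{q^2}\big),
\]
and the scheme defined by $f_0,f_1,f_2$ has length at least $q^3$ at the origin. The vector $y$ is invariant under translation by $\Lambda$, so the same holds at every point of $\Lambda$. The colength of $(f_0,f_1,f_2)$ is thus at least $q^3|\Lambda|=qN^2$, which proves the claim.

Write $f_2=af_0+bf_1$ with $\deg a\leq(q^2-1)N$ and $\deg b\leq(q^2-q)N$, and set
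\[
\theta_1\coloneqq f_1y-f_0y^{(q)},\qquad\theta_2\coloneqq y^{(q^2)}-ay-by^{(q)}.
\]
Both satisfy $o\cdot\theta_i=0$, and by \eqref{tangent} both are tangent to all the affine lines $H_{c,g}$. By \eqref{Moore} the vectors $y$, $y^{(q)}$, $y^{(q^2)}$ are independent over $\K[\Pi]$, and hence so are $\theta_1$ and $\theta_2$. Their degrees are at most $(q+1)N$ and $q^2N$. Homogenize them to these degrees, with $\theta_i(z)=0$. Together with $\theta_E$ they form a basis by Theorem~\ref{Saito}.

\smallskip
\textit{Next suppose that $l_k$ and $l_{k+1}$ are dependent.} If $l_k=0$, put $\eta\coloneqq x^{(N)}$. Otherwise $e_{k+1}=\kappa\,l_k^{(q-1)N}e_k$ for some $\kappa\in\K$, and we put
\[
\eta\coloneqq x^{(qN)}-\kappa\,l_k^{(q-1)N}x^{(N)}.
\]
In both cases $\eta$ is a homogeneous vector field on $\Pi$ of degree at most $qN$. It is nonzero by \eqref{Moore} applied to $x^{(N)}$. Moreover
\begin{equation}\label{multi}
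(c\cdot x)^N\ \text{ divides }\ c\cdot\eta\qquad\text{for all }c\in\mathcal{P}.
\end{equation}
The determinant of any two vector fields on $\Pi$ with property \eqref{multi} is divisible by the polynomial $Q_0\coloneqq\prod_{c\in\mathcal{P}}(c\cdot x)^N$.

Assume that the arrangement is free. By Theorem~\ref{Terao} it has a basis $\theta_E,\theta_1,\theta_2$ of degrees $1$, $(q+1)N$, $q^2N$ with $\theta_i(z)=0$. Setting $z=0$ gives vector fields $\bar\theta_1,\bar\theta_2$ on $\Pi$ with property \eqref{multi}. By Theorem~\ref{Saito} their determinant is a nonzero multiple of $Q_0$. On the other hand $\det(\eta,\bar\theta_i)$ has degree at most $(q+q^2)N<\deg Q_0$, so it vanishes for $i=1,2$. This forces $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main criterion}]
By Lemma~\ref{product}(2), Proposition~\ref{general} applies with $k=m-3$. Since $qN=q^{m-2}$, the $q^2$-th power of $\det\big(o,o^{(q)},o^{(qN)}\big)$ is $\det\big(o^{(q^2)},o^{(q^3)},o\big)=\Phi(o)$.
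\end{proof}

\subsection{Proof of Theorem \ref{main equivalent}}

From now on $F=\F_{q^m}$, $G=O^\perp$ and $N=q^{m-3}$. If $o$ is $2$-generic, then Lemma~\ref{product}(2) gives, for every $\gamma\in\K$,
\begin{equation}\label{two terms}
\big|\big\{(g_1,g_2)\in G^2\mid o_1g_1+o_2g_2=\gamma\big\}\big|=
\begin{cases}N/q^2&\text{if }\gamma\in F\text{ and }\Tr\gamma=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lemma}\label{profile}
Let $o$ be $2$-generic. The multiple points of $\A_m(o)$ on $H_\infty$ are $q^2+q+1$ points of multiplicity $N+1$. Those on any other line of $\A_m(o)$ are its point at infinity, $N/q^2$ points of multiplicity $q^2+q+1$, and $(q+1)(N-N/q^2)$ points of multiplicity $q+1$.
\end{Lemma}
\begin{proof}
The first statement is clear. For the second, change the basis so that the line is $\{x_3=g\}$. It contains $N/q^2$ points of $\Lambda$, by \eqref{two terms} with $\gamma=-o_3g$. It also contains $N$ points of $\Lambda_W$ for each of the $q+1$ subspaces $W$ containing $(0,0,1)$. Every affine multiple point of the line lies in one of these sets.
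\end{proof}

\begin{Lemma}\label{equivalent}
If $o,o'\in F^3$ are $s$-generic, then $\A_m(o)$ and $\A_m(o')$ are $s$-equivalent.
\end{Lemma}
\begin{proof}
Let $j\leq s$ and fix $c_1,\dots,c_j\in\mathcal{P}$, with repetitions allowed. For $g\in G^j$ let $M(g)$ be the matroid on $\{\infty,1,\dots,j\}$ defined by $H_\infty,H_{c_1,g_1},\dots,H_{c_j,g_j}$. We show that, for each labelled matroid $M$, the number of $g$ with $M(g)=M$ is independent of $o$. Summing over $c_1,\dots,c_j$ then counts ordered tuples of distinct lines with a prescribed matroid, with or without $H_\infty$, and the lemma follows.

Let $J\subseteq\{1,\dots,j\}$ be nonempty, and let $r_J$ be $1$ if the $c_a$ with $a\in J$ are all equal and $2$ otherwise. The rank of $J\cup\{\infty\}$ is $r_J+1$. The rank of $J$ is $r_J$ if the system $c_a\cdot x=g_a$ $(a\in J)$ has a solution in $\Pi$, and it is $r_J+1$ otherwise. The system is solvable if and only if $g$ satisfies the minimal linear relations among the forms $c_a\cdot x$ on $\Pi$. These can be written as
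\begin{gather*}
o_1(g_a-g_b)=0\qquad\text{when }c_a=c_b,\\
\det(o,c_b,c_d)g_a+\det(o,c_d,c_a)g_b+\det(o,c_a,c_b)g_d=0\qquad\text{when }c_a,c_b,c_d\text{ are distinct}.
\end{gather*}
Thus there is a finite set $\mathcal{L}$ of rows of linear forms over $\F_q$ such that $M(g)$ is determined by
\[
\mathcal{L}(g)\coloneqq\{w\in\mathcal{L}\mid w(o)\cdot g=0\}.
\]
Neither $\mathcal{L}$ nor the rule which produces $M(g)$ from $\mathcal{L}(g)$ depends on $o$.

For each $\mathcal{L}'\subseteq\mathcal{L}$, the number of $g$ with $\mathcal{L}(g)\supseteq\mathcal{L}'$ is independent of $o$ by Lemma~\ref{count}. By inclusion and exclusion, so is the number of $g$ with $\mathcal{L}(g)=\mathcal{L}'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main equivalent}]
We may assume that $s\geq2$. Choose a power $q$ of $p$ with $q^2>s$. By Lemma~\ref{existence}(2) there is an $s$-generic $o'\in\F_{q^{m_0}}^3$ with $\Phi(o')=0$. By Lemma~\ref{existence}(1), for a large multiple $m$ of $m_0$ there is an $s$-generic $o\in\F_{q^m}^3$ with $\Phi(o)\neq0$. Take $\A=\A_m(o)$ and $\B=\A_m(o')$ over $\F_{q^m}$. Properties $(i)$, $(ii)$ and $(iii)$ follow from Theorem~\ref{main criterion}, Lemma~\ref{equivalent} and Lemma~\ref{profile}, respectively.
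\end{proof}

\subsection{Proof of Theorem \ref{main isolated}}

In this subsection $q\geq7$, the vector $o\in F^3$ is $3$-generic, and $\A=\A_m(o)$ is considered over any field $\K\supseteq F$. The ten cubic monomials in $o$ are independent over $\F_q$, so $m\geq10$. Put $d_1=(q+1)N$ and $d_2=q^2N$. Lemma~\ref{profile} gives
\begin{equation}\label{inside}
n_H(\A)\leq d_1+1-N/q\qquad\text{for all }H\in\A.
\end{equation}
We need an opposite bound for the lines outside $\A$.

Let $\xi\in\Pi$ satisfy $c\cdot\xi\neq0$ for all nonzero $c\in\F_q^3$. For a subspace $W\subset\F_q^3$ with basis $c,c'$, the ratio $\lambda=(c'\cdot\xi)/(c\cdot\xi)$ is not in $\F_q$. Call $W$ \textit{special} for $\xi$ if $\lambda$ is a quotient of two elements of $O$. This does not depend on the basis of $W$.

\begin{Lemma}\label{special}
At most $4(q+1)$ subspaces are special for $\xi$.
\end{Lemma}
\begin{proof}
We may assume that there are two special subspaces. After a change of basis, $\xi_1/\xi_3$ and $\xi_2/\xi_3$ are then quotients of elements of $O$. Hence $\xi$ is proportional to $R(o)$, where $R=(R_1,R_2,R_3)$ is a triple of forms over $\F_q$ of a common degree at most $2$ and without a common factor. The form $X\cdot R(X)$ has degree at most $3$ and vanishes at $o$, so it is zero. This excludes degree $0$. In degree $1$ it gives $R=c\times X$ for a nonzero $c\in\F_q^3$, contrary to $c\cdot\xi\neq0$. Thus $R$ is quadratic. By B\'ezout's theorem it has at most four zeros in the projective plane.

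Let $W$ be special, with basis $c,c'$. There are linear forms $l,l'$ over $\F_q$ with $\lambda=l'(o)/l(o)$, and they are independent because $\lambda\notin\F_q$. By $3$-genericity $l\,(c'\cdot R)=l'\,(c\cdot R)$. Hence $c\cdot R=lh_W$ and $c'\cdot R=l'h_W$ for a nonzero linear form $h_W$ over $\F_q$.

If $W\neq W'$ are special, then $W+W'=\F_q^3$, so $R$ vanishes at every common zero of $h_W$ and $h_{W'}$. It follows that the lines $\{h_W=0\}$ are distinct and that each passes through an $\F_q$-rational zero of $R$. Such a point lies on $q+1$ lines defined over $\F_q$.
\end{proof}

\begin{Lemma}\label{outside}
Every line $H\notin\A$ satisfies $n_H(\A)\geq d_2+1+N$.
\end{Lemma}
\begin{proof}
First suppose that $H$ is parallel to a line of $\A$. After a change of basis, $H=\{x_3=\gamma\}$ with $\gamma\in\K\setminus G$. It meets $(q^2+q)N$ lines of $\A$ in affine points. For $x\in H$ the space $W_x$ does not contain $(0,0,1)$. So every affine multiple point on $H$ has multiplicity $q+1$, and its space $W_x$ is spanned by $(1,0,-a)$ and $(0,1,-b)$ for some $a,b\in\F_q$. For given $a$ and $b$, these points correspond to the solutions in $G^2$ of
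\[
o_1g_1+o_2g_2=-(ao_1+bo_2+o_3)\gamma.
\]
There are none if $\gamma\notin F$. If $\gamma\in F\setminus G$, then $\Tr((ao_1+bo_2+o_3)\gamma)$ is a nonzero affine function of $(a,b)$ and has at most $q$ zeros. By \eqref{two terms}, $H$ contains at most $N/q$ affine multiple points. Therefore
\[
n_H(\A)\geq1+\big(q^2+q\big)N-q\cdot\frac Nq\geq d_2+1+N.
\]

Now suppose that $H$ is parallel to no line of $\A$, and let $\xi$ be its direction. Each affine multiple point $x$ lies in at least $(m_x-1)/q$ of the sets $\Lambda_W$. Hence
\[
n_H(\A)\geq1+\big(q^2+q+1\big)N-q\sum_W|\Lambda_W\cap H|.
\]
Let $c,c'$ be a basis of $W$. On $H$ the function $c\cdot x$ is a coordinate, and $c'\cdot x=\lambda(c\cdot x)+\mu$ with $\lambda$ as above and $\mu\in\K$. Thus $\Lambda_W\cap H$ is empty or in bijection with $\{g\in G\mid\lambda g\in G\}$. This space is zero if $\lambda\notin F$, and it is $(O+\lambda O)^\perp$ if $\lambda\in F$. Its size is at most $q^{m-6}=N/q^3$ if $W$ is not special, and at most $N/q^2$ in any case by Lemma~\ref{product}(1). By Lemma~\ref{special},
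\[
q\sum_W|\Lambda_W\cap H|\leq\Big(\frac{q^2+q+1}{q^2}+\frac{4(q+1)}{q}\Big)N<6N.
\]
So $n_H(\A)\geq1+(q^2+q-5)N\geq d_2+1+N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main isolated}]
For every large $m$, Lemma~\ref{existence}(1) provides a $3$-generic $o$ with $\Phi(o)\neq0$. Then $\A=\A_m(o)$ is free with exponents $(1,d_1,d_2)$. Let $\B$ be free, and put $a=|\A\setminus\B|$ and $b=|\B\setminus\A|$. Since $N/q\geq|\A|/(2q^3)$, it suffices to show that $a+b<N/q$ implies $\B=\A$.

Let $\theta_E,\theta_1',\theta_2'$ be a basis of $D(\B)$ of degrees $(1,d_1',d_2')$. Multiplying $\theta_1'$ by the equations of the lines in $\A\setminus\B$ gives an element of $D(\A)$ which is not a multiple of $\theta_E$. Hence $d_1'\geq d_1-a$. From $d_1'+d_2'=d_1+d_2-a+b$ we get $d_2'\leq d_2+b$.

If $H\in\A\setminus\B$, then \eqref{inside} gives
\[
n_H(\B)\leq n_H(\A)+b\leq d_1+1-N/q+b<d_1+1-a\leq d_1'+1.
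\]
If $H\in\B\setminus\A$, then Lemma~\ref{outside} gives
\[
n_H(\B)\geq n_H(\A)-a\geq d_2+1+N-a>d_2+1+b\geq d_2'+1.
\]
Either inequality contradicts Lemma~\ref{points}. Thus $\B=\A$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Matroid invariants}

\begin{Corollary}
Let $\K$ be an algebraically closed field of positive characteristic. For all $\ell\geq3$ and $s\geq1$ there are a free and a nonfree arrangement of rank $\ell$ over $\K$ which are $s$-equivalent and have the same Tutte polynomial. For $\ell=3$ one can also require that their matroids have the same multiset of single-element contractions, up to isomorphism.
\end{Corollary}
\begin{proof}
Take the arrangements of Theorem~\ref{main equivalent} and extend the field. The Tutte polynomial of a line arrangement is determined by the numbers of points of each multiplicity. The contraction by a line has rank two and is determined by the multiplicities of the points on that line. So the case $\ell=3$ follows from property $(iii)$. For larger $\ell$, take products with the coordinate arrangement in $\K^{\ell-3}$. This adds $\ell-3$ coloops to both matroids and does not affect freeness.
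\end{proof}

\subsection{Constructions of free arrangements}

\begin{Corollary}
Let $\K$ be an algebraically closed field of positive characteristic.
\begin{enumerate}[$(1)$]\itemsep=0pt
\item There are arbitrarily large free line arrangements over $\K$ which are neither recursively free nor divisionally free. In particular they are not modularly extended.
\item There is no constant $r$ such that every free line arrangement over $\K$ can be reached from one with at most $r$ lines through free arrangements, adding or deleting at most $r$ lines in each step.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (2) is immediate from Theorem~\ref{main isolated}. For (1) take the arrangements $\A$ in its proof. A nonempty recursively free arrangement differs from another free arrangement by one hyperplane, so $\A$ is not recursively free. Divisional freeness would require a line $H\in\A$ with $n_H(\A)-1\in\{d_1,d_2\}$, which \eqref{inside} excludes. Modularly extended arrangements are divisionally free by \cite{T20}.
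\end{proof}

Our proofs rely on additive polynomials of degree greater than one, so they give no information in characteristic zero.

\begin{Question}
Is there an integer $s$ such that every complex line arrangement which is $s$-equivalent to a free line arrangement is itself free?
\end{Question}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{A14} Abe T., Roots of characteristic polynomials and intersection points of line arrangements, \textit{J.~Singul.} \textbf{8} (2014).

\bibitem{A16} Abe T., Divisionally free arrangements of hyperplanes, \textit{Invent. Math.} \textbf{204} (2016), 317--346.

\bibitem{ACKN} Abe T., Cuntz M., Kawanoue H., Nozawa T., Non-recursive freeness and non-rigidity, \textit{Discrete Math.} \textbf{339} (2016), 1430--1449.

\bibitem{AAS} Anghel C., Anghel C., Stan R., Counterexamples to the generalized Terao conjecture for 21 lines, arXiv:2612.11666.

\bibitem{AS} Anghel C., Stan R., Generic splitting types and Terao's conjecture for seventeen and eighteen lines, arXiv:2611.21506.

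\bibitem{BSZ} Bachoc C., Serra O., Z\'emor G., An analogue of Vosper's theorem for extension fields, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{163} (2017), 423--452.

\bibitem{BK} Barakat M., K\"uhne L., Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture, \textit{Math. Comp.} \textbf{92} (2023), 1431--1452.

\bibitem{B} Borges H., On multi-Frobenius non-classical plane curves, \textit{Arch. Math.} \textbf{93} (2009), 541--553.

\bibitem{CH} Cuntz M., Hoge T., Free but not recursively free arrangements, \textit{Proc. Amer. Math. Soc.} \textbf{143} (2015), 35--40.

\bibitem{LV} Lavrauw M., Van de Voorde G., Field reduction and linear sets in finite geometry, arXiv:1310.8522.

\bibitem{LN} Lidl R., Niederreiter H., Finite fields, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{MV} Marchesi S., Vall\`es J., Triangular arrangements on the projective plane, \textit{\'Epijournal G\'eom. Alg\'ebrique} \textbf{7} (2023).

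\bibitem{OT} Orlik P., Terao H., Arrangements of hyperplanes, Springer-Verlag, Berlin, 1992.

\bibitem{T20} Tsujie S., Modular construction of free hyperplane arrangements, \textit{SIGMA} \textbf{16} (2020), 080, arXiv:1908.01535.

\bibitem{T26} Tsujie S., A counterexample to Terao's conjecture for free hyperplane arrangements over $\F_{121}$, arXiv:2611.35004.

\bibitem{Y} Yoshinaga M., On the freeness of 3-arrangements, \textit{Bull. London Math. Soc.} \textbf{37} (2005), 126--134.

\bibitem{Z89} Ziegler G.M., Multiarrangements of hyperplanes and their freeness, in Singularities, \textit{Contemp. Math.}, Vol.~90, Amer. Math. Soc., Providence, RI, 1989, 345--359.

\bibitem{Z90} Ziegler G.M., Matroid representations and free arrangements, \textit{Trans. Amer. Math. Soc.} \textbf{320} (1990), 525--541.

\end{thebibliography}

\end{document}
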